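\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\kc}{\kappa_{\rm c}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ground state representation of arbitrary order]{Ground state representation in angular momentum channels for fractional Laplacians of arbitrary order}
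\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a ground state representation for $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ in every angular momentum channel of $L^2(\R^d)$ and for every order $\alpha>0$. It holds for each homogeneous ground state whose coupling constant is at most critical, attractive or repulsive. The remainder is a Dirichlet form with positive kernel, evaluated on a derivative of the least possible order. We also give a fully explicit identity and find the exact range of couplings in which its terms are nonnegative. Below the critical coupling, this is precisely the range in which the channel has a maximum principle. The proofs rest on the zeros and poles of the Mellin symbol.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Hardy--Rellich inequalities and ground state representations}

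For $d\in\N$ and $\alpha>0$, the quadratic form of $(-\Delta)^{\alpha/2}$ is
\[
  \ce[F]:=\int_{\R^d}|\xi|^\alpha|\hat F(\xi)|^2\,d\xi\in[0,\infty],\qquad F\in L^2(\R^d),
\]
where $\hat F$ is the unitary Fourier transform. If $\alpha<d$, then
\begin{equation}\label{eq:hardy}
  \ce[F]\ge 2^\alpha\frac{\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}\int_{\R^d}\frac{|F(x)|^2}{|x|^\alpha}\,dx,
\end{equation}
and the constant is optimal \cite{Herbst,Yafaev}. If also $\alpha<2$, the difference of the two sides is a constant multiple of
\[
  \iint_{\R^d\times\R^d}\Big|\frac{F(x)}{H(x)}-\frac{F(y)}{H(y)}\Big|^2\frac{H(x)H(y)}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad H(x)=|x|^{-(d-\alpha)/2}.
\]
This is the ground state representation of Frank, Lieb, and Seiringer \cite{FLS}; see also \cite{BDK}.

The constant in \eqref{eq:hardy} improves on functions with fixed angular momentum $\ell\geq1$ \cite{Yafaev}. Bogdan and Merz \cite[Theorem~1.5]{BM1} found the matching ground state representation for $\alpha\in(0,2]\cap(0,d+2\ell)$ and nonnegative coupling constants. Their proof uses subordination, which is not available for $\alpha>2$, although the inequality itself does not stop at $\alpha=2$. In this paper we remove the restrictions on $\alpha$ and on the sign of the coupling.

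\subsection{Angular momentum channels}

Let $L_1=\{0,1\}$ and $L_d=\N_0$ for $d\ge2$. Fix an orthonormal basis $\{Y_{\ell,m}\}$ of $L^2(\mathbb S^{d-1})$, where $Y_{\ell,m}$ is a spherical harmonic of degree $\ell\in L_d$. Given $\ell$, we put $n:=d+2\ell$. For $f\in L^2(\R_+,r^{n-1}dr)$ we write
\begin{gather*}
  [f]_{\ell,m}(x):=f(|x|)|x|^\ell Y_{\ell,m}(x/|x|),\qquad \ce_\ell[f]:=\ce[[f]_{\ell,m}],\\
  \|f\|_*^2:=\int_0^\infty|f(r)|^2r^{n-1-\alpha}\,dr=\int_{\R^d}\frac{|[f]_{\ell,m}(x)|^2}{|x|^\alpha}\,dx .
\end{gather*}
Neither form depends on $m$. We use $\|\cdot\|_*$ for all measurable functions on $\R_+$. The common domain of the two forms is
\[
  \cv_\ell:=\{f\in L^2(\R_+,r^{n-1}dr):\ \ce_\ell[f]+\|f\|_*^2<\infty\}.
\]
Throughout,
\[
  N:=\lceil\alpha/2\rceil-1,\qquad \beta_k:=\frac{n-\alpha}2+2k,\qquad \rho_k:=\frac{n+\alpha}2+2k,\qquad k\in\N_0 ,
\]
so that $2N<\alpha\le2N+2$. We call $\alpha$ \emph{even} if $\alpha=2N+2$. We let $\bar\rho:=\infty$ for even $\alpha$ and $\bar\rho:=\rho_0$ otherwise, and $I:=(-\bar\rho^{\,2},\infty)$.

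\begin{definition}
The \emph{symbol} is the meromorphic function $\Theta$ on $\C$ given by
\begin{equation}\label{eq:theta}
  \Theta(-w^2):=2^\alpha\,\frac{\Gamma\big(\frac{\rho_0+w}2\big)\Gamma\big(\frac{\rho_0-w}2\big)}{\Gamma\big(\frac{\beta_0+w}2\big)\Gamma\big(\frac{\beta_0-w}2\big)}.
\end{equation}
With $\sigma\in\R$ we associate $\lambda:=(d-\alpha)/2-\sigma$. For $|\lambda|<\bar\rho$ we put
\[
  \Phi_\ell(\sigma):=\Theta(-\lambda^2)=\frac{2^\alpha\Gamma\big(\frac{\ell+\sigma+\alpha}2\big)\Gamma\big(\frac{d+\ell-\sigma}2\big)}{\Gamma\big(\frac{\ell+\sigma}2\big)\Gamma\big(\frac{d+\ell-\sigma-\alpha}2\big)},\qquad \kc=\kc(\ell):=\Theta(0).
\]
\end{definition}

This is the parameterization used in \cite{BM1}. For even $\alpha$ we have $\Theta(z)=\prod_{k=0}^N(z+\beta_k^2)$, and every $\sigma$ is allowed. For other $\alpha$, the condition $|\lambda|<\bar\rho$ means $\sigma\in(-\ell-\alpha,d+\ell)$.

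For $\alpha>2$ the symbol is not monotone on $I$, and a second threshold appears. Let $b\le b'$ be the two smallest of the numbers $|\beta_0|,|\beta_1|,\dots$, counted with repetition. Note that $b'>0$.

\begin{proposition}\label{prop:phi}
The symbol is strictly increasing on $[0,\infty)$ and tends to $(-1)^{N+1}\infty$ at the left end of $I$. Moreover:

{\rm(1)} If $\alpha\le2$, then $\Theta'>0$ on $I$. In this case we put $\kappa_*:=-\infty$.

{\rm(2)} If $\alpha>2$, then $\Theta'$ has a largest zero $-\lambda_*^2$ in $I$, with $\lambda_*>0$. We put $\kappa_*:=\Theta(-\lambda_*^2)$. Either $b<\lambda_*<b'$ and $\kappa_*<0$, or $b=\lambda_*=b'$ and $\kappa_*=0$.

{\rm(3)} Let $\alpha>2$ and $x\in I$. The numbers $\Theta'(x),\dots,\Theta^{(N)}(x)$ are all nonnegative if and only if $x\ge-\lambda_*^2$. They are all positive if $x>-\lambda_*^2$.
\end{proposition}

The proof is in Section~\ref{s:symbol}. For $\alpha>2$, the coupling $\Theta(-\lambda^2)$ thus decreases strictly from $\kc$ to $\kappa_*$ as $\lambda$ runs through $[0,\lambda_*]$. If $2<\alpha<n$, then $\beta_0<\lambda_*<\beta_0+2$, so this branch contains the whole attractive range $\sigma\in[-\ell,(d-\alpha)/2]$ and part of the repulsive one. For $\alpha=4$ one finds $\kappa_*=-(n-2)^2$.

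\subsection{Main result}

We call a real monic polynomial $P$ \emph{admissible} if $\alpha$ is even, or if $(-1)^{\deg P}P(-\rho_k^2)>0$ for all $k\in\N_0$. Let $P$ be admissible of degree $N$, let $h(r):=r^{-\ell-\sigma}$, and let $D:=r\,\frac{d}{dr}$. If $\alpha$ is not even, we define
\begin{align}
  a_k&:=\frac{2^{\alpha+1}|\sin(\pi\alpha/2)|}{\pi}\,\frac{\Gamma(\rho_0+k)\,\Gamma(1+\alpha/2+k)}{\Gamma(n/2+k)\,k!}>0,\label{eq:ak}\\
  \nu_P(r,s)&:=(rs)^{-\rho_0}\sum_{k\ge0}\frac{a_k}{|P(-\rho_k^2)|}\Big(\frac{r\wedge s}{r\vee s}\Big)^{\rho_k}>0,\label{eq:nu}\\
  \ci_P[g]&:=\frac12\iint_{\R_+\times\R_+}|g(r)-g(s)|^2\,\nu_P(r,s)\,h(r)h(s)\,(rs)^{n-1}\,dr\,ds.\notag
\end{align}
If $\alpha$ is even, we let $\ci_P[g]:=\|h\,Dg\|_*^2$.

\begin{theorem}\label{thm:main}
Let $d\in\N$, $\ell\in L_d$, and $\alpha>0$. In {\rm(1)--(3)}, let $\sigma\in\R$ satisfy $|\lambda|<\bar\rho$, and let $h(r)=r^{-\ell-\sigma}$.

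{\rm(1)} Put $c_j:=\Theta^{(j)}(-\lambda^2)/j!$ and $P_0(z):=(z+\lambda^2)^N$. Whenever $hu\in\cv_\ell$,
\begin{equation}\label{eq:explicit}
  \ce_\ell[hu]=\Phi_\ell(\sigma)\|hu\|_*^2+\sum_{j=1}^Nc_j\|h\,D^ju\|_*^2+\ci_{P_0}[D^Nu],
\end{equation}
and all terms are finite.

{\rm(2)} If $\alpha>2$, then $c_1,\dots,c_N$ are all nonnegative if and only if $|\lambda|\le\lambda_*$. They are all positive if $|\lambda|<\lambda_*$.

{\rm(3)} If $\Phi_\ell(\sigma)\le\kc$, then there are real monic polynomials $q$ and $P$ of degree $N$, with $P$ admissible, such that
\begin{equation}\label{eq:single}
  \ce_\ell[hu]=\Phi_\ell(\sigma)\|hu\|_*^2+\ci_P[q(D)u]\qquad\text{whenever }hu\in\cv_\ell.
\end{equation}
If $\Phi_\ell(\sigma)>\kc$, no identity with a nonnegative remainder exists.

{\rm(4)} For every $\kappa\le\kc$ there are a real monic polynomial $p$ of degree $N+1$ and numbers $\gamma_k>0$ with the following property. If $f\in C_c^\infty(\R_+)$ and $g:=p(D)(r^{\beta_0}f)$, then
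\[
  \ce_\ell[f]-\kappa\|f\|_*^2=\sum_{k\ge0}\gamma_k\int_0^\infty\Big|\int_0^r\Big(\frac sr\Big)^{\rho_k}g(s)\,\frac{ds}s\Big|^2\frac{dr}r .
\]
For even $\alpha$ the right-hand side is to be replaced by $\int_0^\infty|g|^2\,dr/r$.
\end{theorem}

\begin{remarks}\label{rem:main}
(1) The remainders in \eqref{eq:explicit} and \eqref{eq:single} vanish for constant $u$, so $|x|^{-\sigma}Y_{\ell,m}$ is a generalized ground state. For $\alpha\le2$ we have $N=0$ and $P_0=P=q=1$, and both formulae reduce to that of \cite{BM1}. Indeed, for $\alpha<2$ the sum in \eqref{eq:nu} is then the hypergeometric series of \cite[Section~2.2]{BM1}. In general, $P$, $q$, and $p$ are built from roots of the equation $\Theta(z)=\kappa$; see Section~\ref{s:proof}.

(2) Since $a_k/|P(-\rho_k^2)|\sim(k+1)^{\alpha-2N}$, we have
\[
  \nu_P(r,s)\sim(r+s)^{1-n-2N}\,|r-s|^{-1-(\alpha-2N)}.
\]
Thus $\ci_P$ is a jump form of order $\alpha-2N\in(0,2)$. If $\sigma\notin(-\ell-\alpha,d+\ell)$, it is infinite on every nonzero $g\in C_c^\infty(\R_+)$. This explains the range of $\sigma$.

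(3) The degree of $q$ cannot be lowered, whatever nonnegative kernel replaces $\nu_P$. We prove this at the end of Section~\ref{s:proof}. In particular, for $\alpha>2$ the remainder cannot be a jump form in $u$ itself.

(4) If $N$ is even, then every $\kappa\le\kc$ is of the form $\Phi_\ell(\sigma)$, by Proposition~\ref{prop:phi}. If $N$ is odd, then $\Phi_\ell$ is bounded below. The remaining couplings have no real homogeneous ground state in the allowed range, and they are covered by part (4).

(5) If $\alpha<n$, then $\cv_\ell$ contains every $f$ with $[f]_{\ell,m}\in H^{\alpha/2}(\R^d)$. This follows from \eqref{eq:bochner} below and \eqref{eq:hardy} in dimension $n$. Our proofs use only $n>0$, so the theorem also holds for powers of the Bessel operator in any real dimension $n>0$.

(6) Let $d=\alpha=3$, $\ell=1$, and $\sigma=0$. Then $\Theta(\tau^2)=(4+\tau^2)\tau\coth(\pi\tau/2)$. With $y:=(r\wedge s)^2/(r\vee s)^2$, Formula \eqref{eq:explicit} reads
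\begin{align*}
  \ce\big[u(|\cdot|)Y_{1,m}\big]&=\frac8\pi\int_0^\infty|u|^2\frac{dr}r+\Big(\frac2\pi+\frac{2\pi}3\Big)\int_0^\infty|ru'|^2\frac{dr}r\\
  &\quad+\frac2\pi\iint|ru'(r)-su'(s)|^2\Big(\frac{y}{(1-y)^2}+\log(1-y)\Big)\frac{dr\,ds}{rs}.
\end{align*}
\end{remarks}

Summing over the channels gives an identity on the whole space.

\begin{corollary}\label{cor:synthesis}
Let $0<\alpha<d$ and $0\le\kappa\le\kc(0)$. For each $\ell$ there is a unique $\sigma_\ell\in[-\ell,(d-\alpha)/2]$ with $\Phi_\ell(\sigma_\ell)=\kappa$. Let $h_\ell(r):=r^{-\ell-\sigma_\ell}$, and expand $F\in C_c^\infty(\R^d\setminus\{0\})$ as $F=\sum_{\ell,m}[h_\ell u_{\ell,m}]_{\ell,m}$. Then
\[
  \ce[F]-\kappa\int_{\R^d}\frac{|F|^2}{|x|^\alpha}\,dx=\sum_{\ell,m}\Big(\sum_{j=1}^Nc_j\|h_\ell D^ju_{\ell,m}\|_*^2+\ci_{P_0}[D^Nu_{\ell,m}]\Big).
\]
Here $c_j>0$, $\|\cdot\|_*$, and $\ci_{P_0}$ are those belonging to $\ell$ and $\sigma_\ell$.
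\end{corollary}

\subsection{Comparison with earlier representations}

For $\alpha\le2$ and $\alpha<n$, Bogdan and Merz extended their identity to repulsive couplings in \cite{BM2}, building on their work with Jakubowski \cite{BJM}. For $d=1$, Bogdan, Dyda, and Szczukiewicz \cite{BDS} treat all $\alpha<2$, together with more general kernels and $L^p$ forms. For even $\alpha$, identities with nonnegative local remainders are due to Machihara, Ozawa, and Wadade \cite{MOW} for $\alpha=4$, and to Huang and Ye \cite{HY} in general. For even $\alpha$ and $\lambda=0$, Formula \eqref{eq:explicit} is essentially the radial identity of \cite{HY}. The main new case of Theorem~\ref{thm:main} is that of non-even $\alpha>2$, for which we know of no earlier representation, even for radial functions.

The closest result of arbitrary fractional order concerns the discrete half-line. There, \v Stampach and Waclawek \cite{SW} iterate first-order ground state transforms and obtain several local remainders and one nonlocal remainder, much as in \eqref{eq:explicit}. Each step of such an iteration imposes a sign condition on the ground state. Formula \eqref{eq:single} requires only the necessary condition $\Phi_\ell(\sigma)\le\kc$.

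\subsection{Implications of Theorem~\ref{thm:main}}

For $\alpha\le2$, the ground state representation reflects the positivity of the heat kernel, for which sharp bounds are known \cite{BJM,BM2}. For $\alpha>2$ the natural substitute is the Green function. It turns out to be positive exactly for the couplings singled out by Theorem~\ref{thm:main}(2).

Let $\kappa<\kc$, and let $\mathcal H$ be the completion of $C_c^\infty(\R_+)$ with respect to $\ce_\ell-\kappa\|\cdot\|_*^2$. For $\varphi\in C_c^\infty(\R_+)$, let $\cg_\kappa\varphi\in\mathcal H$ be the element representing the functional $g\mapsto\int\bar g\varphi\,r^{n-1}dr$. In other words, $\cg_\kappa\varphi$ is the weak solution of the Hardy equation in the channel with right-hand side $\varphi$.

\begin{theorem}\label{thm:green}
Let $\alpha>0$ and $\kappa<\kc$.

{\rm(1)} We have $\cg_\kappa\varphi\ge0$ for all $\varphi\ge0$ if and only if $\kappa\ge\kappa_*$.

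{\rm(2)} Let $\alpha>2$ and $\kappa_*<\kappa<\kc$, and write $\kappa=\Phi_\ell(\sigma)$ with $0<\lambda<\lambda_*$. Then $\cg_\kappa$ has a continuous kernel with respect to $s^{n-1}ds$, and
\[
  G_\kappa(r,s)\sim(r\wedge s)^{-\ell-\sigma}(r\vee s)^{-(d+\ell-\alpha-\sigma)},\qquad r,s>0.
\]
\end{theorem}

This is a statement about a single channel. We do not decide whether the Green function on all of $\R^d$ stays positive down to the radial threshold.

The coefficient $c_1$ also gives the best logarithmic improvement of \eqref{eq:hardy}. For $\alpha=2$ this is classical, and for $\alpha=4$ and polyharmonic operators see \cite{TZ}. We write $\psi=\Gamma'/\Gamma$.

\begin{corollary}\label{cor:log}
Let $2\le\alpha<d$ and $R>0$. For $F\in C_c^\infty(\{0<|x|<R\})$,
\[
  \ce[F]-\kc(0)\int\frac{|F|^2}{|x|^\alpha}\,dx\ge\frac{\kc(0)}{16}\Big(\psi'\big(\tfrac{d-\alpha}4\big)-\psi'\big(\tfrac{d+\alpha}4\big)\Big)\int\frac{|F|^2\,dx}{|x|^\alpha\log^2(R/|x|)},
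\]
and the constant on the right is optimal.
\end{corollary}

\subsection{Idea of the proof}

In the variable $t=\log r$, the form $\ce_\ell$ is the Fourier multiplier $\Theta(\tau^2)$. This is Yafaev's diagonalization \cite{Yafaev}; see also \cite{DG}. We use that all residues of $\Theta$ have the same sign, and that exactly $N+1$ zeros precede the first pole. After subtracting an interpolation polynomial and dividing by a suitable polynomial of degree $N+1$, we are left with a positive combination of the functions $(z+\rho_k^2)^{-1}$. Each of these corresponds to an exponential kernel. Interpolation at the single point $-\lambda^2$ gives \eqref{eq:explicit}, and interpolation at $N+1$ roots of $\Theta=\kappa$ gives \eqref{eq:single}.

For $\alpha<2$, the zeros and poles of this symbol were used to compute Green functions in \cite{Ao}. The interlacing of roots and poles is familiar from meromorphic L\'evy processes \cite{KKP}. Splitting off finitely many exceptional roots is an idea from the factorization of generalized Nevanlinna functions \cite{DLLS}. We prove directly what we need.

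\subsection{Organization and notation}

Section~\ref{s:symbol} analyzes $\Theta$. Section~\ref{s:transform} computes the symbols of the remainders, and Section~\ref{s:connection} that of $\ce_\ell$. Theorem~\ref{thm:main} and Corollary~\ref{cor:synthesis} are proved in Section~\ref{s:proof}, and Theorem~\ref{thm:green} and Corollary~\ref{cor:log} in Section~\ref{s:implications}.

We write $A\sim B$ if $A/B$ lies between two positive constants, which may depend on the fixed parameters. As usual, $\wedge$ and $\vee$ denote minimum and maximum. Zeros are counted with multiplicity.

\section{Analysis of the symbol}\label{s:symbol}

\subsection{Zeros, poles, and growth}

The definitions give
\begin{equation}\label{eq:order}
  |\beta_k|<\rho_0\quad(0\le k\le N),\qquad \rho_{j-1}\le\beta_{N+j}<\rho_j\quad(j\ge1),
\end{equation}
with equality only for even $\alpha$. Choose $k_0\le N$ with $|\beta_{k_0}|=b$. The Weierstrass product for $1/\Gamma$ yields
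\begin{equation}\label{eq:product}
  \Theta(z)=C\,(z+b^2)\,\frac{\prod_{k\ne k_0}(1+z/\beta_k^2)}{\prod_{k\ge0}(1+z/\rho_k^2)},\qquad C>0 .
\end{equation}
In particular, the zeros of $\Theta$ in $I$ are $-\beta_0^2,\dots,-\beta_N^2$.

\begin{lemma}\label{lem:poles}
{\rm(1)} If $\alpha$ is not even, then the poles $-\rho_k^2$ of $\Theta$ are simple, with residues $(-1)^{N+1}2\rho_ka_k$. Moreover, $a_k\sim(k+1)^\alpha$.

{\rm(2)} Let $\varepsilon>0$. Then $|\Theta(-w^2)|\sim|w|^\alpha$ for all large $w$ with $\re w\ge0$ whose distance to $(\beta_0+2\Z)\cup(\rho_0+2\Z)$ is at least $\varepsilon$.
\end{lemma}

\begin{proof}
(1) As $w\to\rho_k$, we have $(\rho_k-w)\Gamma(\frac{\rho_0-w}2)\to2(-1)^k/k!$. By the reflection formula,
\[
  \frac1{\Gamma(\frac{\beta_0-\rho_k}2)}=\frac1{\Gamma(-\frac\alpha2-k)}=\frac{(-1)^{k+1}}\pi\sin\Big(\frac{\pi\alpha}2\Big)\Gamma\Big(1+\frac\alpha2+k\Big),
\]
and the sine has sign $(-1)^N$. Hence $(\rho_k-w)\Theta(-w^2)\to(-1)^{N+1}a_k$. Since $-w^2+\rho_k^2=(\rho_k-w)(\rho_k+w)$, this gives the residue. The size of $a_k$ follows from Stirling's formula.

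(2) Again by reflection,
\[
  \Theta(-w^2)=2^\alpha\frac{\Gamma(\frac{w+\rho_0}2)}{\Gamma(\frac{w+\beta_0}2)}\cdot\frac{\Gamma(1+\frac{w-\beta_0}2)}{\Gamma(1+\frac{w-\rho_0}2)}\cdot\frac{\sin\frac\pi2(w-\beta_0)}{\sin\frac\pi2(w-\rho_0)} .
\]
Each quotient of Gamma functions equals $(w/2)^{\alpha/2}(1+o(1))$, uniformly in $\re w\ge0$ \cite[(5.11.12)]{DLMF}. For the $w$ under consideration, the modulus of the quotient of sines is bounded above and away from zero.
\end{proof}

If $\alpha$ is not even, put $\varepsilon:=N+1-\alpha/2\in(0,1)$ and $R_K:=\rho_K+\varepsilon$. Then $\beta_{N+K+1}=\rho_K+2\varepsilon$, so $R_K$ has distance $\varepsilon$ from $(\beta_0+2\Z)\cup(\rho_0+2\Z)$. Lemma~\ref{lem:poles}(2) gives
\begin{equation}\label{eq:circles}
  |\Theta(z)|\sim|z|^{\alpha/2}\quad\text{on the circles }|z|=R_K^2,\quad K\text{ large}.
\end{equation}

\subsection{Interpolation}

Let $Q$ be admissible of degree $N+1$. We put $S_Q:=1$ if $\alpha$ is even, and otherwise
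\begin{equation}\label{eq:SQ}
  S_Q(z):=\sum_{k\ge0}\frac{\gamma_k}{z+\rho_k^2},\qquad\gamma_k:=\frac{2\rho_ka_k}{|Q(-\rho_k^2)|}.
\end{equation}
The terms are $O(k^{\alpha-2N-3})$, so the series converges. In both cases $S_Q>0$ on $I$.

\begin{proposition}\label{prop:interp}
Let $Q$ be admissible of degree $N+1$. Let $T$ be a polynomial of degree at most $N$ such that $(\Theta-T)/Q$ is regular at the zeros of $Q$. Then
\[
  \Theta=T+Q\,S_Q .
\]
\end{proposition}

\begin{proof}
For even $\alpha$, the polynomial $\Theta-T$ is monic of degree $N+1$ and divisible by $Q$, so it equals $Q$. Otherwise, let $W:=(\Theta-T)/Q$. Its only poles are the $-\rho_k^2$. By Lemma~\ref{lem:poles}(1) and admissibility, the residues are $\gamma_k$. By \eqref{eq:circles}, $W(\zeta)=O(|\zeta|^{\alpha/2-N-1})=o(1)$ on $|\zeta|=R_K^2$. The integral of $W(\zeta)/(\zeta-z)$ over this circle therefore tends to zero as $K\to\infty$, and the residue theorem gives $W=S_Q$.
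\end{proof}

For $x\in I$ the polynomial $Q(z)=(z-x)^{N+1}$ is admissible. Taking the Taylor polynomial for $T$, we obtain
\begin{equation}\label{eq:taylor}
  \Theta(z)=\sum_{j=0}^N\frac{\Theta^{(j)}(x)}{j!}(z-x)^j+(z-x)^{N+1}S_Q(z).
\end{equation}
In particular, $\Theta^{(N+1)}(x)=(N+1)!\,S_Q(x)>0$ for all $x\in I$.

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
The limit at the left end of $I$ follows from the sign of the first residue, or from the degree of $\Theta$ if $\alpha$ is even. If $N=0$, then $\Theta'>0$ on $I$ by \eqref{eq:taylor}, and we are done.

Let $N\ge1$. The symbol has $N+1$ zeros in $I$, and $\Theta^{(N+1)}$ has none. By Rolle's theorem, $\Theta^{(j)}$ has exactly $N+1-j$ zeros in $I$ for $0\le j\le N$, and the zeros of consecutive derivatives interlace. If $x_j$ is the largest zero of $\Theta^{(j)}$, then
\[
  x_N\le\dots\le x_1\le x_0=-b^2 .
\]
Downward induction from $\Theta^{(N+1)}>0$ shows that $\Theta^{(j)}>0$ on $(x_j,\infty)$. Hence $\Theta$ is strictly increasing on $[x_1,\infty)\supset[0,\infty)$.

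If $b<b'$, then $x_1\in(-b'^2,-b^2)$ and $\Theta(x_1)<\Theta(-b^2)=0$. If $b=b'$, then $-b^2$ is a double zero, so $x_1=-b^2<0$ and $\Theta(x_1)=0$. This proves (2), with $x_1=-\lambda_*^2$.

It remains to prove the ``only if'' part of (3). Suppose $\Theta^{(j)}(x)\ge0$ for $1\le j\le N$. Taylor's formula for $\Theta'$, together with $\Theta^{(N+1)}>0$, gives $\Theta'>0$ on $(x,\infty)$. Thus $x\ge x_1$.
\end{proof}

\subsection{Factorization}

\begin{proposition}\label{prop:factor}
For every $\kappa\le\kc$ there is an admissible polynomial $Q$ of degree $N+1$ such that
\begin{equation}\label{eq:factor}
  \Theta-\kappa=Q\,S_Q .
\end{equation}
Every zero of $\Theta-\kappa$ in $I$ is a zero of $Q$, and $Q$ has no zeros in $(0,\infty)$.
\end{proposition}

\begin{proof}
The last sentence follows from \eqref{eq:factor}, because $S_Q>0$ on $I$ and $\Theta>\kc$ on $(0,\infty)$. For even $\alpha$ we take $Q=\Theta-\kappa$.

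Let $\alpha$ be non-even. By \eqref{eq:circles} we may fix $K$ with $|\Theta|>|\kappa|$ on $|z|=R_K^2$. By \eqref{eq:order} and \eqref{eq:product}, $\Theta$ has $N+K+1$ zeros in the disc $|z|<R_K^2$. The functions $\Theta$ and $\Theta-\kappa$ have the same poles and the same winding number along the boundary. Therefore $\Theta-\kappa$ also has exactly $N+K+1$ zeros in the disc.

Consider the $K$ intervals $J_k:=(-\rho_{k+1}^2,-\rho_k^2)$, $0\le k<K$. All residues have the same sign, so $\Theta$ tends to infinities of opposite sign at the two ends of $J_k$. Hence $\Theta-\kappa$ has an odd number of zeros in $J_k$. On $J:=(-R_K^2,-\rho_K^2)$ the symbol does not vanish, and $|\Theta|>|\kappa|$ near both ends. Hence $\Theta-\kappa$ has an even number of zeros in $J$.

Discard one zero from each $J_k$, and let $Q$ be the monic polynomial with the remaining $N+1$ zeros in the disc. It is real, because the non-real zeros come in conjugate pairs. It has an even number of zeros in $J$ and in each $J_k$, and no zeros in $(-\infty,-R_K^2]$ or at the poles. Consequently, every $Q(-\rho_k^2)$ has the sign of $Q$ near $-\infty$, which is $(-1)^{N+1}$. So $Q$ is admissible, and Proposition~\ref{prop:interp} with $T=\kappa$ gives \eqref{eq:factor}.
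\end{proof}

\section{Ground state transformation on the line}\label{s:transform}

With a function $f$ on $\R_+$ we associate
\begin{equation}\label{eq:EF}
  v(t):=\me{\beta_0t}f(\me t),\qquad t\in\R .
\end{equation}
Then $\|f\|_*=\|v\|_{L^2(\R)}$. Since $\beta_0-\ell-\sigma=\lambda$, the function $f=hu$ corresponds to $v(t)=\me{\lambda t}u(\me t)$.

\begin{proposition}\label{prop:remainders}
Let $|\lambda|<\bar\rho$, let $P$ be admissible of degree $N$, and put $Q(z):=(z+\lambda^2)P(z)$. Let $q$ be a polynomial of degree at most $N$. If $v(t)=\me{\lambda t}u(\me t)$ belongs to $H^{\alpha/2}(\R)$, then
\begin{align}
  \|h\,q(D)u\|_*^2&=\int_\R|q(i\tau-\lambda)|^2|\hat v(\tau)|^2\,d\tau,\label{eq:local}\\
  \ci_P[q(D)u]&=\int_\R(\tau^2+\lambda^2)S_Q(\tau^2)\,|q(i\tau-\lambda)|^2|\hat v(\tau)|^2\,d\tau.\label{eq:nonlocal}
\end{align}
\end{proposition}

\begin{proof}
The polynomial $Q$ is admissible because $|\lambda|<\bar\rho$. Let $U(t):=(q(D)u)(\me t)$ and $V(t):=\me{\lambda t}U(t)$. Then $V=q(\frac d{dt}-\lambda)v\in L^2(\R)$, and Plancherel's theorem gives \eqref{eq:local}. For even $\alpha$ we have $v\in H^{N+1}(\R)$, and the same argument gives \eqref{eq:nonlocal}.

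Let $\alpha$ be non-even. Substituting $r=\me{t+y}$ and $s=\me t$ and using $n-\rho_0=\beta_0$, we get
\[
  \ci_P[q(D)u]=\sum_{k\ge0}\frac{a_k}{2|P(-\rho_k^2)|}\int_\R dy\,\me{-\rho_k|y|}\int_\R dt\,\me{\lambda(2t+y)}|U(t+y)-U(t)|^2 .
\]
The inner integral equals
\[
  \int_\R\big|\me{-\lambda y/2}V(t+y)-\me{\lambda y/2}V(t)\big|^2dt=2\int_\R(\cosh\lambda y-\cos\tau y)\,|\hat V(\tau)|^2\,d\tau .
\]
For $\rho>|\lambda|$,
\begin{equation}\label{eq:exp}
  \int_\R(\cosh\lambda y-\cos\tau y)\,\me{-\rho|y|}\,dy=\frac{2\rho\,(\tau^2+\lambda^2)}{(\rho^2-\lambda^2)(\tau^2+\rho^2)} .
\end{equation}
All integrands are nonnegative, and $(\rho_k^2-\lambda^2)|P(-\rho_k^2)|=|Q(-\rho_k^2)|$. Tonelli's theorem and \eqref{eq:SQ} now give \eqref{eq:nonlocal}.
\end{proof}

\section{Connection between $\ce_\ell$ and the symbol}\label{s:connection}

The next formula goes back to \cite{Yafaev}. We include a proof, because we need it for $\alpha\ge n$ and on all of $\cv_\ell$.

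\begin{proposition}\label{prop:mellin}
Let $f\in L^2(\R_+,r^{n-1}dr)$ with $\|f\|_*<\infty$, and let $v$ be as in \eqref{eq:EF}. Then, with values in $[0,\infty]$,
\begin{equation}\label{eq:mellin}
  \ce_\ell[f]=\int_\R\Theta(\tau^2)|\hat v(\tau)|^2\,d\tau .
\end{equation}
In particular, $f\in\cv_\ell$ implies $v\in H^{\alpha/2}(\R)$.
\end{proposition}

\begin{proof}
Let
\[
  (\mathsf Hf)(k):=\int_0^\infty f(r)(kr)^{1-n/2}J_{n/2-1}(kr)\,r^{n-1}dr
\]
be the Hankel transform. It is unitary and self-adjoint in $L^2(\R_+,r^{n-1}dr)$, and it maps $\me{-tk^2}$ to $(2t)^{-n/2}\me{-r^2/(4t)}$. By Bochner's relation \cite[Chapter~IV, Theorem~3.10]{StW}, the Fourier transform of $[f]_{\ell,m}$ is $(-i)^\ell[\mathsf Hf]_{\ell,m}$. Thus
\begin{equation}\label{eq:bochner}
  \ce_\ell[f]=\int_0^\infty k^\alpha|\mathsf Hf(k)|^2k^{n-1}\,dk .
\end{equation}

\emph{Step 1.} Let $f\in C_c^\infty(\R_+)$. Then $\mathsf Hf$ is bounded and rapidly decreasing, and
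\[
  \int_0^\infty\mathsf Hf(k)\,\me{-tk^2}k^{n-1}dk=(2t)^{-n/2}\int_0^\infty f(r)\,\me{-r^2/(4t)}r^{n-1}dr .
\]
Multiply by $t^{(n-s)/2-1}$, where $0<\re s<n$, and integrate over $t>0$. This gives
\[
  \int_0^\infty\mathsf Hf(k)\,k^{s-1}dk=2^{s-n/2}\frac{\Gamma(s/2)}{\Gamma((n-s)/2)}\int_0^\infty f(r)\,r^{n-s-1}dr .
\]
Both sides are holomorphic for $\re s>0$, so we may take $s=\rho_0+i\tau$. The last integral is then $\sqrt{2\pi}\,\hat v(\tau)$, and the factor in front of it has squared modulus $\Theta(\tau^2)$. Since $2\rho_0=n+\alpha$, Plancherel's theorem for the Mellin transform and \eqref{eq:bochner} give \eqref{eq:mellin}.

\emph{Step 2.} The map $f\mapsto v$ is unitary from $L^2(\R_+,r^{n-1}dr)$ onto $X:=L^2(\R,\me{\alpha t}dt)$. Write $E[v]:=\ce_\ell[f]$. By \eqref{eq:bochner}, $E$ is a closed form on $X$, so it is convex and lower semicontinuous. By scaling, it is invariant under translations of $v$.

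Let $v\in X\cap L^2(\R)$, and let $v_\delta$ be its convolution with a standard nonnegative mollifier. All derivatives of $v_\delta$ lie in $X\cap L^2(\R)$. Hence smooth cutoffs of $v_\delta$ converge to it both in $X$ and in $H^{N+1}(\R)$. Since $\Theta(\tau^2)=O((1+\tau^2)^{N+1})$, Step~1 and closedness show that \eqref{eq:mellin} holds for $v_\delta$.

Now let $\delta\to0$. Convexity, lower semicontinuity, and translation invariance give $E[v_\delta]\le E[v]$. As $v_\delta\to v$ in $X$, it follows that $E[v_\delta]\to E[v]$. The right-hand sides of \eqref{eq:mellin} converge by Fatou's lemma, since $|\hat v_\delta|\le|\hat v|$ and $\hat v_\delta\to\hat v$ pointwise. The last assertion follows from Lemma~\ref{lem:poles}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

(1) Formula \eqref{eq:taylor} with $x=-\lambda^2$ and $z=\tau^2$ reads
\[
  \Theta(\tau^2)=\Phi_\ell(\sigma)+\sum_{j=1}^Nc_j|i\tau-\lambda|^{2j}+(\tau^2+\lambda^2)S_Q(\tau^2)|i\tau-\lambda|^{2N},
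\]
where $Q(z)=(z+\lambda^2)P_0(z)$. Let $hu\in\cv_\ell$, so that $v\in H^{\alpha/2}(\R)$. Every term is $O(1+|\tau|^\alpha)$, and hence integrable against $|\hat v|^2$. Propositions~\ref{prop:remainders} and~\ref{prop:mellin} give \eqref{eq:explicit}.

(2) This is Proposition~\ref{prop:phi}(3).

(3) Let $\kappa:=\Phi_\ell(\sigma)\le\kc$, and take $Q$ from Proposition~\ref{prop:factor}. Since $Q$ has no positive zeros, we can write
\begin{equation}\label{eq:roots}
  Q(z)=\prod_{j=0}^N(z+w_j^2),
\end{equation}
where each $w_j$ is zero or has positive real part. The family $(w_j)$ is invariant under complex conjugation. As $-\lambda^2\in I$ is a zero of $\Theta-\kappa$, we may assume $w_0=|\lambda|$. Put
\[
  P(z):=\prod_{j=1}^N(z+w_j^2),\qquad q(x):=\prod_{j=1}^N(x+\lambda+w_j).
\]
Both polynomials are real, and $P=Q/(z+\lambda^2)$ is admissible. Moreover,
\[
  |q(i\tau-\lambda)|^2=\prod_{j=1}^N(w_j+i\tau)(w_j-i\tau)=P(\tau^2).
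\]
By \eqref{eq:factor},
\[
  \Theta(\tau^2)-\kappa=(\tau^2+\lambda^2)S_Q(\tau^2)\,|q(i\tau-\lambda)|^2,
\]
and \eqref{eq:single} follows from \eqref{eq:nonlocal} and \eqref{eq:mellin}.

For the converse, take $v(t)=\chi(\delta t)$ with $0\neq\chi\in C_c^\infty(\R)$. By \eqref{eq:mellin}, $\ce_\ell[f]/\|f\|_*^2\to\kc$ as $\delta\to0$. So $\ce_\ell-\kappa\|\cdot\|_*^2$ takes negative values if $\kappa>\kc$.

(4) The factorization \eqref{eq:roots} holds for every $\kappa\le\kc$. Let $p(x):=\prod_{j=0}^N(x+w_j)$, so that $|p(i\tau)|^2=Q(\tau^2)$. If $\alpha$ is not even, then \eqref{eq:SQ} and \eqref{eq:factor} give
\[
  \Theta(\tau^2)-\kappa=\sum_{k\ge0}\gamma_k\Big|\frac{p(i\tau)}{i\tau+\rho_k}\Big|^2 .
\]
In the variable $t$, the multiplier $(i\tau+\rho_k)^{-1}$ is convolution with $\me{-\rho_kt}\mathbf 1_{t>0}$. The claim follows from \eqref{eq:mellin}. For even $\alpha$ we use $\Theta(\tau^2)-\kappa=|p(i\tau)|^2$ instead. \qed

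\begin{proof}[Proof of Corollary~\ref{cor:synthesis}]
The function $\Gamma(x+\alpha/2)/\Gamma(x)$ increases for $x>0$, so $\kc(\ell)\ge\kc(0)$. By Proposition~\ref{prop:phi}, $\Phi_\ell$ maps $[-\ell,(d-\alpha)/2]$ bijectively onto $[0,\kc(\ell)]$, and the $c_j$ are positive on this interval. By Bochner's relation, different $(\ell,m)$ are orthogonal for $\ce$, as they are for the potential term. It remains to apply \eqref{eq:explicit} to each component.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:main}(3)]
Let $\mathcal J[g]=\iint|g(r)-g(s)|^2K(r,s)\,dr\,ds$, where $K\ge0$ and $\mathcal J$ is finite on $C_c^\infty(\R_+)$. Given $\chi\in C_c^\infty(\R_+)$, choose $\tilde\chi\in C_c^\infty(\R_+)$ equal to $\log r$ on the support of $\chi$. Then
\[
  |r^{i\tau}\chi(r)-s^{i\tau}\chi(s)|\le|\chi(r)-\chi(s)|+|\tau|\,\|\chi\|_\infty|\tilde\chi(r)-\tilde\chi(s)| .
\]
Hence $\mathcal J[r^{i\tau}\chi]=O(\tau^2)$, and so $\mathcal J[q(D)(r^{i\tau}\chi)]=O(\tau^{2\deg q+2})$ as $\tau\to\infty$. On the other hand, for $\chi\ne0$, Formula \eqref{eq:mellin} gives $\ce_\ell[hr^{i\tau}\chi]\sim\tau^\alpha$, while $\|hr^{i\tau}\chi\|_*$ does not depend on $\tau$. An identity like \eqref{eq:single} therefore forces $2\deg q+2\ge\alpha$, that is, $\deg q\ge N$.
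\end{proof}

\section{Proofs of the implications}\label{s:implications}

\subsection{The maximum principle}

We say that a function on $\R$ is \emph{of positive type} if it equals $\int\me{-i\tau y}\mu(dy)$ for a finite, even, nonnegative measure $\mu$. This class is closed under products, positive linear combinations, and pointwise limits that are continuous at $0$. We use the following classical fact \cite[Section~7.1]{Lukacs}.

\begin{lemma}\label{lem:analytic}
Suppose that $\int\me{-i\tau y}\mu(dy)$ is of positive type and agrees near $\tau=0$ with a function $W$ holomorphic near the segment $\{iw:-w_1<w<w_1\}$. Then $\int\me{wy}\mu(dy)$ converges for $|\re w|<w_1$ and is the analytic continuation of $W(iw)$.
\end{lemma}

\begin{lemma}\label{lem:theta1}
Let $\alpha>2$ and $\Theta_1(z):=\Theta(z)/(z+b^2)$. There is a finite, even measure $\mu_1\ge0$ such that
\[
  \frac1{\Theta_1(-w^2)}=\int_\R\me{wy}\mu_1(dy),\qquad|\re w|<b'.
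\]
\end{lemma}

\begin{proof}
In \eqref{eq:product}, pair $\rho_j$ with $\beta_{N+j}$ for $j\ge1$. Pair $\rho_0$ with some $\beta_k$ such that $k\le N$ and $k\ne k_0$; this is possible since $N\ge1$. By \eqref{eq:order}, $1/\Theta_1(\tau^2)$ is then a positive multiple of a convergent product of factors
\[
  \frac{1+\tau^2/\rho^2}{1+\tau^2/\beta^2}=\frac{\beta^2}{\rho^2}+\Big(1-\frac{\beta^2}{\rho^2}\Big)\frac{\beta^2}{\beta^2+\tau^2},\qquad b'\le|\beta|<\rho\le\infty ,
\]
where $\rho=\infty$ for the unpaired zeros. Each factor is of positive type, and so is the product. Since $\Theta_1(-w^2)$ has no zeros for $|\re w|<b'$, Lemma~\ref{lem:analytic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
By Proposition~\ref{prop:mellin}, the substitution \eqref{eq:EF} identifies $\mathcal H$ with $H^{\alpha/2}(\R)$. It turns $\cg_\kappa\varphi$ into the Fourier multiplier
\[
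  A(\tau):=\frac1{\Theta(\tau^2)-\kappa}
\]
applied to $\me{\rho_0t}\varphi(\me t)$. Thus $\cg_\kappa$ preserves positivity if $A$ is of positive type. For $\alpha>2$ the function $A$ is integrable, and
\begin{equation}\label{eq:G}
  G_\kappa(r,s)=(rs)^{-\beta_0}g\big(\log(r/s)\big),\qquad g(y):=\frac1{2\pi}\int_\R\me{i\tau y}A(\tau)\,d\tau ,
\end{equation}
with $g$ even and continuous.

\emph{Sufficiency for $\alpha\le2$.} By \eqref{eq:taylor} and \eqref{eq:exp}, $\Theta(\tau^2)-\kc$ equals either $\tau^2$ or $\int(1-\cos\tau y)\sum_ka_k\me{-\rho_k|y|}\,dy$. It is therefore a L\'evy exponent, and $A(\tau)=\int_0^\infty\me{-t(\Theta(\tau^2)-\kappa)}dt$ is of positive type.

\emph{Sufficiency for $\alpha>2$.} Suppose first $0\le\kappa<\kc$. Then $b>0$, and
\[
  A(\tau)=\frac1{\tau^2+b^2}\cdot\frac1{\Theta_1(\tau^2)}\sum_{j\ge0}\Big(\frac{\kappa}{(\tau^2+b^2)\Theta_1(\tau^2)}\Big)^j
\]
is of positive type by Lemma~\ref{lem:theta1}.

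Now let $\kappa_*\le\kappa<0$. By Proposition~\ref{prop:phi}, $\kappa=\Theta(-\lambda^2)$ with $b<\lambda\le\lambda_*<b'$. Put
\[
  W(z):=\frac1{z+\lambda^2}\Big(\frac1{\Theta_1(-\lambda^2)}-\frac1{\Theta_1(z)}\Big).
\]
Using $\kappa=(b^2-\lambda^2)\Theta_1(-\lambda^2)$, one checks that
\begin{equation}\label{eq:W}
  \Theta(z)-\kappa=(z+\lambda^2)\,\Theta_1(z)\,\big(1-|\kappa|W(z)\big).
\end{equation}
By Lemma~\ref{lem:theta1},
\[
  W(\tau^2)=\int\frac{\cosh\lambda y-\cos\tau y}{\tau^2+\lambda^2}\,\mu_1(dy)=\int\mu_1(dy)\int_{-|y|}^{|y|}\frac{\sinh\lambda(|y|-|t|)}{2\lambda}\,\me{-i\tau t}\,dt ,
\]
so $W(\tau^2)$ is of positive type. Setting $z=0$ in \eqref{eq:W} shows that $|\kappa|W(0)<1$. Hence
\[
  A(\tau)=\frac1{\tau^2+\lambda^2}\cdot\frac1{\Theta_1(\tau^2)}\sum_{j\ge0}\big(|\kappa|W(\tau^2)\big)^j
\]
is of positive type.

In both cases, $g$ is the convolution of a function $\me{-c|y|}$, $c>0$, with a nonzero, finite, nonnegative measure. In particular, $g>0$ everywhere.

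\emph{Necessity.} Let $\alpha>2$ and $\kappa<\kappa_*$, and suppose that $\cg_\kappa$ preserves positivity. Then $g\ge0$. Since $A$ is bounded and continuous, $g$ is integrable and $A$ is of positive type. For real $|w|\le\lambda_*$ we have $\Theta(-w^2)\ge\kappa_*>\kappa$. By Lemma~\ref{lem:analytic},
\[
  \frac1{\Theta(-w^2)-\kappa}=\int_\R\cosh(wy)\,g(y)\,dy
\]
for real $w$ in a neighborhood of $[0,\lambda_*]$. At $w=\lambda_*>0$, the derivative of the right-hand side is positive. The derivative of the left-hand side vanishes there, because $\Theta'(-\lambda_*^2)=0$. This contradiction completes the proof of (1).

\emph{The bounds.} Let $0<\lambda<\lambda_*$, so that $c_1=\Theta'(-\lambda^2)>0$. We claim that $w=\lambda$ is the only zero of $\Theta(-w^2)-\kappa$ in the strip $0\le\re w\le\lambda$.

If $\kappa\ge0$, then $\lambda\le b$ and $\lambda<b'$. In the strip, Lemma~\ref{lem:theta1} gives $|\Theta_1(-w^2)|\ge\Theta_1(-\lambda^2)>0$. Also $|b^2-w^2|>b^2-\lambda^2$ unless $w=\lambda$. Hence $|\Theta(-w^2)|>\kappa$ for $w\ne\lambda$.

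If $\kappa<0$, then Lemma~\ref{lem:analytic} applies to $W(\tau^2)$ with $w_1=b'$ and gives $|W(-w^2)|\le W(-\lambda^2)$ in the strip. By \eqref{eq:W}, we have $1-|\kappa|W(-\lambda^2)=c_1/\Theta_1(-\lambda^2)>0$. The claim now follows from \eqref{eq:W}.

By Lemma~\ref{lem:poles}(2), $|\Theta(-w^2)|\sim|w|^\alpha$ for large $|\im w|$. So the claim remains true in a slightly wider strip $0\le\re w\le\lambda+\delta$, and we may shift the contour in \eqref{eq:G} across the simple pole at $w=\lambda$. This yields
\[
  g(y)=\frac{\me{-\lambda|y|}}{2\lambda c_1}+O\big(\me{-(\lambda+\delta)|y|}\big).
\]
Since $g$ is continuous and positive, $g(y)\sim\me{-\lambda|y|}$ on $\R$. Inserting this in \eqref{eq:G} and using $\beta_0-\lambda=\ell+\sigma$ and $\beta_0+\lambda=d+\ell-\alpha-\sigma$, we obtain (2).
\end{proof}

\subsection{The logarithmic remainder}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
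Here we write $\Theta^{[\ell]}$ for the symbol of channel $\ell$, and keep $\Theta$ for $\ell=0$. We have
\[
  \Theta^{[\ell]}(\tau^2)=2^\alpha\Big|\frac{\Gamma(x+\alpha/2+i\tau/2)}{\Gamma(x+i\tau/2)}\Big|^2,\qquad x=\frac{d+2\ell-\alpha}4>0 .
\]
The logarithmic derivative of the right-hand side in $x$ is
\[
  2\re\frac1{x+i\tau/2}+2\int_{x+1}^{x+\alpha/2}\re\psi'(\xi+i\tau/2)\,d\xi .
\]
This is positive. Indeed, $\alpha\ge2$, and $\re\psi'$ is a bounded harmonic function in the half-plane $\re z\ge\frac12$, with positive boundary values $\re\psi'(\frac12+iy)=\pi^2/(2\cosh^2\pi y)$. Thus $\Theta^{[\ell]}(\tau^2)\ge\Theta(\tau^2)$. By \eqref{eq:taylor} with $x=0$ and Proposition~\ref{prop:phi}(3),
\[
  \Theta^{[\ell]}(\tau^2)-\kc(0)\ge\Theta(\tau^2)-\Theta(0)\ge\Theta'(0)\,\tau^2 .
\]
Moreover, \eqref{eq:product} gives
\[
  \frac{\Theta'(0)}{\Theta(0)}=\sum_{k\ge0}\big(\beta_k^{-2}-\rho_k^{-2}\big)=\frac14\Big(\psi'\big(\tfrac{d-\alpha}4\big)-\psi'\big(\tfrac{d+\alpha}4\big)\Big).
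\]
In each channel we now apply \eqref{eq:mellin} and the classical Hardy inequality $\int|v'|^2\,dt\ge\frac14\int|v|^2(\log R-t)^{-2}\,dt$ on $(-\infty,\log R)$. Summing over $(\ell,m)$ proves the inequality.

For optimality, take $\ell=0$ and $v(t)=\delta^{-1/2}\chi(\delta(\log R-t))$ with $\chi\in C_c^\infty(\R_+)$. The integral on the right of the inequality equals $\int|\chi(y)|^2y^{-2}dy$. The left-hand side equals
\[
  \int_\R\frac{\Theta(\delta^2\tau^2)-\Theta(0)}{\delta^2}\,|\hat\chi(\tau)|^2\,d\tau ,
\]
which tends to $\Theta'(0)\int|\chi'|^2$ as $\delta\to0$, by dominated convergence. Since $\frac14$ is optimal in Hardy's inequality, so is $\Theta'(0)/4$ here.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao} W.~Ao, H.~Chan, A.~DelaTorre, M.~A.~Fontelos, M.~d.~M.~Gonz\'alez, and J.~Wei, \emph{ODE-methods in non-local equations}, arXiv:1910.14512; see also arXiv:1802.07973 by the same authors.

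\bibitem{BDK} K.~Bogdan, B.~Dyda, and P.~Kim, \emph{Hardy inequalities and non-explosion results for semigroups}, Potential Anal. \textbf{44} (2016), 229--247.

\bibitem{BDS} K.~Bogdan, B.~Dyda, and A.~Szczukiewicz, \emph{Critical fractional Hardy inequalities}, arXiv:2608.24389.

\bibitem{BJM} K.~Bogdan, T.~Jakubowski, and K.~Merz, \emph{Hardy perturbations of subordinated Bessel heat kernels}, arXiv:2409.02853.

\bibitem{BM1} K.~Bogdan and K.~Merz, \emph{Ground state representation for the fractional Laplacian with Hardy potential in angular momentum channels}, arXiv:2305.00881.

\bibitem{BM2} K.~Bogdan and K.~Merz, \emph{Heat kernel bounds for the fractional Laplacian with Hardy potential in angular momentum channels}, arXiv:2506.08115.

\bibitem{DG} A.~DelaTorre and M.~d.~M.~Gonz\'alez, \emph{Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry}, arXiv:1504.03493.

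\bibitem{DLLS} A.~Dijksma, H.~Langer, A.~Luger, and Yu.~Shondin, \emph{A factorization result for generalized Nevanlinna functions of the class $N_\kappa$}, Integral Equations Operator Theory \textbf{36} (2000), 121--125.

\bibitem{FLS} R.~L.~Frank, E.~H.~Lieb, and R.~Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{Herbst} I.~W.~Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{HY} X.~Huang and D.~Ye, \emph{Higher order Hardy--Rellich identities}, arXiv:2409.12571.

\bibitem{KKP} A.~Kuznetsov, A.~E.~Kyprianou, and J.~C.~Pardo, \emph{Meromorphic L\'evy processes and their fluctuation identities}, Ann. Appl. Probab. \textbf{22} (2012), 1101--1135.

\bibitem{Lukacs} E.~Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, London, 1970.

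\bibitem{MOW} S.~Machihara, T.~Ozawa, and H.~Wadade, \emph{Remarks on the Rellich inequality}, Math. Z. \textbf{286} (2017), 1367--1373.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{SW} F.~\v Stampach and J.~Waclawek, \emph{Optimal fractional discrete Hardy inequalities on the half-line}, arXiv:2608.26936.

\bibitem{StW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{TZ} A.~Tertikas and N.~B.~Zographopoulos, \emph{Best constants in the Hardy--Rellich inequalities and related improvements}, Adv. Math. \textbf{209} (2007), 407--459.

\bibitem{Yafaev} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
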